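\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\journal{}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ph}{\varphi}

\begin{document}
\begin{frontmatter}
\title{A short proof of the density theorem for Dirichlet spaces on $H$-convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $U$ be an $H$-convex and $H$-open subset of an abstract Wiener space $E$.
We give a short proof of Hino's theorem that the restrictions of functions in $W^{1,2}(E)$ are dense in $W^{1,2}(U)$.
Translates of the $H$-distance to the complement of $U$ supply both a partition of unity and the cut-off functions, so that no capacities and no compactness arguments are needed.
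\end{abstract}
\end{frontmatter}

\section{Introduction}
If a domain of $\R^n$ satisfies the segment condition, every Sobolev function on it can be approximated by Sobolev functions defined on all of $\R^n$ \cite[Theorem~3.22]{AF}.
For many purposes, such an approximation can replace an extension operator.
This is particularly useful in infinite dimensions, where Sobolev functions on a convex domain may have no Sobolev extension at all \cite[Theorem~2.4]{BPS}.

Let $(E,H,\mu)$ be an abstract Wiener space, and let $\fM(E)$ be the $\mu$-completion of its Borel $\sigma$-field.
We are concerned with the following property of a set $U\in\fM(E)$, the notation for which is explained in Section~2:
\begin{equation}\label{eq:property}
W^{1,2}(E)|_U\text{ is dense in }W^{1,2}(U)\text{ with respect to the Sobolev norm.}
\end{equation}
Smooth cylindrical functions are dense in $W^{1,2}(E)$, so \eqref{eq:property} also says that they form a core for the canonical Dirichlet form on $U$.
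Hino established \eqref{eq:property} first for convex sets with interior points \cite{Hi03}, and then in the following generality.

\begin{thm}[{\cite[Theorem~1.2]{Hi11}}]\label{th:main}
Every $H$-convex and $H$-open set $U\in\fM(E)$ with $\mu(U)>0$ has property \eqref{eq:property}.
\end{thm}

The two hypotheses mean that, for each $z\in E$, the set $(U-z)\cap H$ is convex and open in $H$.
In particular, $U$ need not have an interior point in $E$.

The proof in \cite{Hi11} dilates a function along finite-dimensional sections of $U$.
The dilated function is then cut off by separating two quasi-closed sets, after an open set of small capacity has been removed.
This requires a study of the quasi-continuity of $H$-Lipschitz functions, together with equilibrium potentials and the tightness of the capacity.
More recently, Wang, Yu, Zhang, Zhang, and Zhao \cite{WYZZZ} proved the density of smooth cylindrical functions in $W^{m,p}(O)$ for sets $O\subset\ell^2$ satisfying a strong segment condition, a class that includes the $H$-convex open sets.
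Their theorem covers derivatives of all orders, but it assumes that $O$ is open in the norm topology.

In this paper, we prove Theorem~\ref{th:main} by means of an explicit formula.
Let $\rho$ be a truncation of the $H$-distance to $E\setminus U$.
Convexity gives $\rho(z+th)\ge t\rho(z+h)$ for $z\in U$, $h\in H$, and $0<t\le1$.
Given $f\in W^{1,2}(U)$ and an $H$-Lipschitz function $\psi$ with $0\le\psi\le\rho(\cdot+h)$, consider
\[
 F_t(z)=\min\bigl\{\psi(z),\,t^{-1}\rho(z+th)\bigr\}\,f(z+th).
\]
The first factor vanishes wherever the second is undefined, and this makes $F_t$ a Sobolev function on $E$.
On $U$, however, the first factor is just $\psi$, so $F_t|_U$ approaches $\psi f$ as $t\downarrow0$.
By the zero-one law, the constant $1$ is a sum of such functions $\psi$.

Localizing and then translating inward is the classical method of \cite[Theorem~3.22]{AF}, and the segment condition was carried over to infinite dimensions in \cite{WYZZZ}.
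Cut-off functions made from the $H$-distance, exhaustion by the zero-one law, and a telescoping partition of unity all appear in \cite{Hi11}.
Our contribution is the cut-off in $F_t$ and the matching choice of the partition, which make the potential theory and the finite-dimensional geometry unnecessary.

Section~2 contains the definitions and three elementary lemmas.
Theorem~\ref{th:main} is proved in Section~3, and Section~4 adds two remarks.

\section{Framework and preliminary lemmas}
We use the usual inclusions $E^*\subset H\subset E$.
The symbol $\la\cdot,\cdot\ra$ stands both for the inner product of $H$ and for the pairing of $E^*$ with $E$.
Throughout, $K$ is an arbitrary fixed linear subspace of $E^*$ that is dense in $H$, and all $L^2$-spaces refer to $\mu$.

Let $X\in\fM(E)$ be $H$-convex and $H$-open.
For $z\in E$ and $h\in K\setminus\{0\}$, the set $I^X_{z,h}=\{s\in\R\mid z+sh\in X\}$ is an open interval, possibly empty.
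A function $f\in L^2(X)$ belongs to $W^{1,2}(X)$ if there is $Df\in L^2(X\to H)$ such that, for every $h\in K\setminus\{0\}$ and $\mu$-a.e.\ $z$,
\begin{equation}\label{eq:line}
\begin{array}{l}
s\mapsto f(z+sh)\text{ has a locally absolutely continuous version on }I^X_{z,h},\\
\text{with derivative }\la Df(z+sh),h\ra\text{ for a.e.\ }s\in I^X_{z,h}.
\end{array}
\end{equation}
The norm is given by $\|f\|_{W^{1,2}(X)}^2=\int_X(f^2+|Df|_H^2)\,d\mu$.
Recall that $\mu$ is the product of Gaussian measures on $h^\perp=\{x\in E\mid\la h,x\ra=0\}$ and on $\R h$.
Since \eqref{eq:line} depends only on the line $z+\R h$, we may equally require it for almost every $z\in h^\perp$, which is the definition in \cite{Hi11}.
By Fubini's theorem, a $\mu$-integrable function is locally Lebesgue integrable on almost every such line.

One-variable calculus, applied on these lines, gives the usual rules:
\begin{itemize}
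\item $Df=0$ a.e.\ on each level set $\{f=c\}$;
\item $D(fg)=fDg+gDf$ for bounded $f,g\in W^{1,2}(X)$;
\item the truncation $(-n)\vee(f\wedge n)$ has gradient $1_{\{|f|<n\}}Df$, and hence converges to $f$ in $W^{1,2}(X)$ as $n\to\infty$.
\end{itemize}

Let $\cL$ be the set of bounded $\fM(E)$-measurable functions $\theta$ on $E$ that admit an $H$-Lipschitz constant $L$, that is,
\[
|\theta(z+h)-\theta(z)|\le L|h|_H\quad\text{for all }z\in E,\ h\in H.
\]
It is a vector space that is closed under $\vee$ and $\wedge$.
We quote three classical facts about the whole space.

\begin{prop}\label{prop:facts}
\leavevmode
\begin{enumerate}
\item \textup{(Cameron--Martin theorem \cite[Section~2.4]{Bo})}
Translations by elements of $H$ preserve $\fM(E)$ and the $\mu$-null sets. For $h\in E^*$ and measurable $u\ge0$,
\[
\int_E u(z+h)\,\mu(dz)=\int_E u(z)\exp\bigl(\la h,z\ra-|h|_H^2/2\bigr)\,\mu(dz).
\]
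\item \textup{(Zero-one law \cite[Section~2.5]{Bo})}
If $A\in\fM(E)$ and $A+H=A$, then $\mu(A)\in\{0,1\}$.
\item \textup{(Rademacher's theorem \cite{ES}, \cite[Theorem~5.11.2]{Bo})}
If $\theta\in\cL$ has $H$-Lipschitz constant $L$, then $\theta\in W^{1,2}(E)$ and $|D\theta|_H\le L$ a.e.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:shift}
Let $h\in E^*$, and let $u$ be a real-valued or $H$-valued $L^2$-function on $E$ that vanishes outside a bounded set.
Then $u(\cdot+th)$ is in $L^2$ for $0<t\le1$, and it converges to $u$ in $L^2$ as $t\downarrow0$.
\end{lem}
\begin{proof}
Let $u$ vanish outside an open ball $B$ of $E$.
Since $\la h,\cdot\ra$ is bounded on $B$, Proposition~\ref{prop:facts}~(i) shows that the maps $v\mapsto v(\cdot+th)$, $0<t\le1$, are uniformly bounded in the $L^2$-norm on the space of $L^2$-functions vanishing outside $B$.
Bounded continuous functions are dense in this space, and for them the claim follows by dominated convergence.
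\end{proof}

In the next two lemmas, $X$ is as above and $f$ is a bounded function in $W^{1,2}(X)$.

\begin{lem}\label{lem:exhaust}
Suppose that $\ph_n\in\cL$ have a common $H$-Lipschitz constant $L$, that $0\le\ph_n\le1$, and that $\mu(\{\ph_n\ne1\})\to0$.
Then $\ph_nf\to f$ in $W^{1,2}(X)$.
\end{lem}
\begin{proof}
The function $(1-\ph_n)f$ and its gradient vanish a.e.\ on $\{\ph_n=1\}$.
They are dominated by the $L^2$-functions $|f|$ and $|Df|_H+L|f|$, respectively.
\end{proof}

\begin{lem}\label{lem:zero}
Extend $f$ and $Df$ by $0$ outside $X$.
If $\theta\in\cL$ vanishes outside $X$, then $\theta f\in W^{1,2}(E)$ and $D(\theta f)=\theta Df+fD\theta$.
\end{lem}
\begin{proof}
Both $\theta f$ and $v:=\theta Df+fD\theta$ are square integrable and vanish outside $X$.
Fix $h\in K\setminus\{0\}$.
The following holds for a.e.\ $z$.
Let $I=I^X_{z,h}$, let $\tilde f$ be the version in \eqref{eq:line}, and put $w(s)=\theta(z+sh)\tilde f(s)$ on $I$ and $w=0$ on $\R\setminus I$.
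On $I$, the function $w$ is locally absolutely continuous with derivative $\la v(z+sh),h\ra$, and the latter function is locally integrable on all of $\R$.
Moreover, $w$ is continuous on $\R$, because $\tilde f$ is bounded and the continuous function $s\mapsto\theta(z+sh)$ vanishes at the finite endpoints of $I$.
Hence
\[
w(b)-w(a)=\int_a^b\la v(z+sh),h\ra\,ds
\]
for all $a,b$ in the closure of $I$.
As $w$ and the integrand vanish outside $I$, the same identity holds for all $a,b\in\R$.
This is \eqref{eq:line} for $\theta f$ on $E$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
Let $U$ be as in the theorem, and let $\cW$ be the closure of $W^{1,2}(E)|_U$ in $W^{1,2}(U)$.
Choose a sequence $\{h_i\}_{i=1}^\infty\subset K$ that is dense in $H$, and write $B_H(a)=\{h\in H\mid |h|_H<a\}$.

\begin{lem}\label{lem:rho}
There is a function $\rho\in\cL$ with $0\le\rho\le1$ such that
\begin{enumerate}
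\item $\rho=0$ outside $U$;
\item $\rho(z+th)\ge t\rho(z+h)$ for all $z\in U$, $h\in H$, and $0<t\le1$;
\item for a.e.\ $z\in E$, there is an $i$ with $\rho(z+h_i)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\sd(z)=\inf\{|h|_H\mid h\in H,\ z+h\notin U\}\in[0,\infty]$.
Then $\sd(z)\le\sd(z+h)+|h|_H$ for $h\in H$, and $U=\{\sd>0\}$ because $U$ is $H$-open.
The open convex set $(U-z)\cap H$ is the interior of its closure in $H$, so it contains $B_H(a)$ as soon as it contains a dense subset of $B_H(a)$.
Therefore, for $a>0$,
\[
\{\sd\ge a\}=\{z\in E\mid z+B_H(a)\subset U\}=\bigcap_{i:\,|h_i|_H<a}(U-h_i)\in\fM(E).
\]
Thus $\sd$ is measurable (this is also contained in the erratum to \cite{Hi11}).
Choose $r>0$ such that $A:=\{\sd>r\}$ has positive measure, and set $\rho=(\sd/r)\wedge1$.
Then $\rho\in\cL$ and (i) holds.

If $z\in U$ and $z+h+B_H(a)\subset U$, then $H$-convexity gives
\[
z+th+B_H(ta)=(1-t)z+t\bigl(z+h+B_H(a)\bigr)\subset U.
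\]
Hence $\sd(z+th)\ge t\,\sd(z+h)$, which implies (ii).

Since $A$ is $H$-open, we have $\bigcup_i(A-h_i)=A+H$.
This set is measurable, is invariant under $H$, and contains $A$.
By the zero-one law it has full measure, which proves (iii).
\end{proof}

Truncation, followed by Lemma~\ref{lem:exhaust} with $\ph_n(z)=0\vee\bigl((n-|z|_E)\wedge1\bigr)$, shows that the bounded functions in $W^{1,2}(U)$ that vanish outside a bounded subset of $E$ are dense in $W^{1,2}(U)$.
We fix such a function $f$; it is enough to show that $f\in\cW$.
We extend $f$ and $Df$ by $0$ outside $U$.
Note that $Df$ also vanishes a.e.\ outside a bounded set.

\begin{lem}\label{lem:key}
If $h\in K$ and $\psi\in\cL$ satisfy $0\le\psi\le\rho(\cdot+h)$, then $(\psi f)|_U\in\cW$.
\end{lem}
\begin{proof}
For $0<t\le1$, put
\[
f_t=f(\cdot+th),\qquad g_t=(Df)(\cdot+th),\qquad \theta_t=\psi\wedge t^{-1}\rho(\cdot+th).
\]
By Lemma~\ref{lem:shift}, $f_t$ and $g_t$ are in $L^2$, and they converge in $L^2$ to $f$ and $Df$ as $t\downarrow0$.
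Translation by $th$ preserves null sets, so \eqref{eq:line} shows that $f_t$ belongs to $W^{1,2}(U-th)$ with gradient $g_t$.
The function $\theta_t$ is in $\cL$ and vanishes outside $U-th$ by Lemma~\ref{lem:rho}~(i).
Lemma~\ref{lem:zero} with $X=U-th$ now yields
\[
F_t:=\theta_tf_t\in W^{1,2}(E),\qquad DF_t=\theta_tg_t+f_tD\theta_t.
\]

For $z\in U$, Lemma~\ref{lem:rho}~(ii) gives $t^{-1}\rho(z+th)\ge\rho(z+h)\ge\psi(z)$.
Thus $\theta_t=\psi$ on $U$, and consequently $D\theta_t=D\psi$ a.e.\ on $U$.
It follows that, a.e.\ on $U$,
\[
F_t-\psi f=\psi\,(f_t-f),\qquad
DF_t-D(\psi f)=\psi\,(g_t-Df)+(f_t-f)D\psi.
\]
Since $\psi$ and $|D\psi|_H$ are essentially bounded, both right-hand sides tend to $0$ in $L^2$ as $t\downarrow0$.
Hence $F_t|_U\to(\psi f)|_U$ in $W^{1,2}(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\ph_0=0$ and $\ph_n=\max_{1\le i\le n}\rho(\cdot+h_i)$ for $n\ge1$.
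These functions belong to $\cL$, take values in $[0,1]$, and share the $H$-Lipschitz constant of $\rho$.
Since
\[
0\le\ph_i-\ph_{i-1}\le\rho(\cdot+h_i),
\]
Lemma~\ref{lem:key} applies to each $\psi=\ph_i-\ph_{i-1}$.
Summing over $i\le n$, we obtain $(\ph_nf)|_U\in\cW$.
By Lemma~\ref{lem:rho}~(iii), the sets $\{\ph_n=1\}$ increase to a set of full measure.
Hence $\ph_nf\to f$ in $W^{1,2}(U)$ by Lemma~\ref{lem:exhaust}, and so $f\in\cW$.
\end{proof}

\section{Concluding remarks}
\begin{enumerate}
\item The proof uses neither the Hilbert space structure of $W^{1,2}(U)$ nor weak compactness.
For $1\le p<\infty$, define $W^{1,p}(X)$ by \eqref{eq:line} with $L^p$ in place of $L^2$.
The same argument, with only the exponent changed, shows that $W^{1,p}(E)|_U$ is dense in $W^{1,p}(U)$.
\item The gradient of $\theta_t$ can be of order $1/t$, and we have no uniform bound for $F_t$ in $W^{1,2}(E)$.
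This does no harm, because $\theta_t$ differs from $\psi$ only outside $U$.
In this way the construction gives approximation without giving an extension, which by \cite[Theorem~2.4]{BPS} need not exist under the hypotheses of Theorem~\ref{th:main}.
\end{enumerate}

\end{document}
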